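\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbf{R}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}

\title[Global regularity for every $\epsilon>1$]{Global regularity for 3D models of the axi-symmetric Navier--Stokes equations with any strengthening of convection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Hou, Jin and Liu introduced a family of 3D models in which the convection terms of the axi-symmetric Navier--Stokes equations are multiplied by a parameter $\epsilon$. Hou, Liu and Wang proved global regularity for $20/19<\epsilon<2$. We prove it for every $\epsilon>1$ and all axi-symmetric $H^1$ data. The main tool is a cancellation between convection and stretching for the vertical derivative of order $1/\epsilon$ of $u^\theta/r$. At the endpoint $\epsilon=1$, which is the Navier--Stokes system itself, the same cancellation gives regularity when $|ru^\theta|\le c\nu|\ln r|^{-1}$ near the axis. The best previous exponent in this criterion was $5/4$.
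\end{abstract}
\maketitle

\section{Introduction and Main Results}

The velocity $\mathbf u$ and the pressure $p$ of an unforced incompressible fluid in $\R^3$ with viscosity $\nu>0$ solve the Navier--Stokes equations
\begin{equation}\label{ns}
\mathbf u_t+\mathbf u\cdot\nabla\mathbf u=-\nabla p+\nu\Delta\mathbf u,\qquad \nabla\cdot\mathbf u=0 .
\end{equation}
They are invariant under the scaling $\mathbf u(x,t)\to\lambda\mathbf u(\lambda x,\lambda^2t)$, for which the energy is supercritical. Axi-symmetric solutions have one further bound, the maximum principle for the circulation $ru^\theta$, and this bound is critical. Even so, it is not known whether such solutions stay smooth.

To study the role of convection in this problem, Hou, Jin and Liu \cite{HJL} proposed the models
\begin{subequations}\label{model}
\begin{align}
u_{1,t}+u^ru_{1,r}+u^zu_{1,z}&=\nu\cL u_1+2u_1\phi_{1,z},\label{ueq}\\
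\omega_{1,t}+u^r\omega_{1,r}+u^z\omega_{1,z}&=\nu\cL\omega_1+(u_1^2)_z,\label{weq}\\
-\cL\phi_1&=\omega_1,
\end{align}
where $\cL=\partial_r^2+\frac3r\partial_r+\partial_z^2$ and
\begin{equation}\label{bs}
u^r=-\epsilon r\phi_{1,z},\qquad u^z=2\epsilon\phi_1+\epsilon r\phi_{1,r}.
\end{equation}
\end{subequations}
For $\epsilon=1$ this is \eqref{ns} with axial symmetry, and for $\epsilon=0$ it is the model of Hou and Lei \cite{HouLei}. For $\epsilon>0$, put $u^\theta=ru_1$ and
\begin{equation}\label{defv}
\bv=\epsilon^{-1}(u^r\be_r+u^z\be_z)+\epsilon^{-1/2}u^\theta\be_\theta .
\end{equation}
Then \eqref{model} takes the velocity-pressure form
\begin{equation}\label{vp}
\bv_t+\epsilon\,\bv\cdot\nabla\bv=-\nabla p+\nu\Delta\bv+(2\epsilon-2)\frac{v^rv^\theta}{r}\be_\theta,\qquad\nabla\cdot\bv=0 .
\end{equation}

The modified circulation $\Gamma^\epsilon=r^{2/\epsilon}u_1$ obeys a maximum principle when $\epsilon\ge1$, and the resulting bound is subcritical when $\epsilon>1$. Hou, Liu and Wang \cite{HLW} combined it with the energy to prove global regularity for $H^4$ data when $\frac{20}{19}<\epsilon<2$. They pointed out that their method does not reach the whole interval $(1,2)$. For $\epsilon\ge2$ there is a second obstacle, since the model has no coercive energy.

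Our main result covers the entire subcritical range. By a \emph{strong solution} on $[0,T^*)$ we mean an axi-symmetric solution that lies in $C([0,T];H^1)\cap L^2(0,T;H^2)$ for every $T<T^*$.

\begin{thm}\label{main}
Let $\nu>0$ and $\epsilon>1$, and let $\bv_0\in H^1(\R^3)$ be axi-symmetric and divergence-free. Then \eqref{vp} has a unique strong solution on $[0,\infty)$ with data $\bv_0$. For every integer $m\ge1$ it belongs to $C^\infty((0,\infty);H^m)$, and it belongs to $C([0,\infty);H^m)$ if $\bv_0\in H^m$.
\end{thm}

We do not assume that $\Gamma^\epsilon$ is initially bounded. To include $\epsilon=1$ in Theorem \ref{main} would be to solve the axi-symmetric Navier--Stokes problem, and we do not achieve this. At that endpoint our method gives the following conditional result.

\begin{thm}\label{endpoint}
There is an absolute constant $c_*>0$ with the following property. Let $\mathbf u$ be an axi-symmetric strong solution of \eqref{ns} with maximal existence time $T^*$. Suppose that for some $r_*\in(0,1)$,
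\begin{equation}\label{logcond}
|ru^\theta(r,z,t)|\le\frac{c_*\nu}{|\ln r|}\qquad\text{for }0<r\le r_*,\ z\in\R,\ 0<t<T^*.
\end{equation}
Then $T^*=\infty$.
\end{thm}

Criteria of this form were known with $|\ln r|^{-2}$ (Lei and Zhang \cite{LZ}), with $|\ln r|^{-3/2}$ (Wei \cite{Wei}), and most recently with $|\ln r|^{-5/4}$ (Palasek \cite{Pal}; see also Zhou \cite{Zhou}).

Both theorems come from one observation. Take $\nu=0$ in \eqref{ueq} and prescribe a uniform strain $\phi_1=g(t)z$. The solution is
\[
u_1(r,z,t)=\lambda^{2/\epsilon}u_1(\lambda r,\lambda^{-2}z,0),\qquad\lambda=\exp\Big(\epsilon\int_0^tg\Big).
\]
With $\Lambda=|\partial_z|$, the integral $\int r^s|\Lambda^\beta u_1|^2\,rdrdz$ is therefore independent of the strain precisely when
\begin{equation}\label{line}
s=4\Big(\frac1\epsilon-\beta\Big).
\end{equation}
Lemma \ref{key} shows that this cancellation survives for the full equation. Under \eqref{line}, each remaining nonlinear term has a factor $u_1$ that can be bounded pointwise, so the estimate is in effect linear. For $1<\epsilon<2$ we take $\beta=1/\epsilon$ and $s=0$, and we couple this estimate to the $L^2$ estimate for $\omega_1$. For $\epsilon=1$ we take $\beta$ slightly below $1$. Then $s>0$, and the viscosity supplies a term of size $s\int r^{s-2}|\Lambda^\beta u_1|^2\,rdrdz$, where Hardy's inequality would only give the coefficient $s^2$. The range $\epsilon\ge2$ is handled by weighted $L^q$ estimates that do not use the energy.

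Section \ref{review} recalls the origin of the models, establishes their basic properties and discusses related work. Theorem \ref{main} is proved in Section \ref{proof}, and Theorem \ref{endpoint} in Section \ref{endproof}.

\section{Derivation of the models and review of the literature}\label{review}

Let $r=(x_1^2+x_2^2)^{1/2}$, $z=x_3$, and
\[
\be_r=(x_1,x_2,0)/r,\qquad\be_\theta=(-x_2,x_1,0)/r,\qquad\be_z=(0,0,1).
\]
A vector field is axi-symmetric if its components in this frame depend only on $r$ and $z$. Superscripts denote components, and the subscripts $r,z,t$ on functions denote derivatives. Hou and Li \cite{HouLi} divided the angular components of the velocity, the vorticity and the stream function by $r$. In the resulting variables $u_1,\omega_1,\phi_1$, the system \eqref{ns} becomes \eqref{model} with $\epsilon=1$. The models arise on multiplying the transporting velocity by $\epsilon$. The field $\bb=u^r\be_r+u^z\be_z$ in \eqref{bs} is still divergence-free.

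The angular component of \eqref{vp} is equivalent to \eqref{ueq}. The angular component of its curl is equivalent to \eqref{weq}, with $\omega^\theta=r\omega_1=v^r_z-v^z_r$. This fixes the factor $\epsilon^{-1/2}$ in \eqref{defv}. A different constant is printed there in \cite{HLW}, which has no bearing on regularity.

Replacing $\bv$ by $\nu^{-1}\bv(x,t/\nu)$, we take $\nu=1$ from now on. We normalize Lebesgue measure so that $dx=rdrdz$ on axi-symmetric functions, and we write $\|\cdot\|$ for the $L^2$ norm. Define
\[
\cH f(x)=\int_0^1f(\lambda x_1,\lambda x_2,x_3)\,\lambda\,d\lambda .
\]
By Minkowski's inequality, $\|\nabla^k\cH f\|_{L^q}\le\|\nabla^kf\|_{L^q}$ for $k\ge0$ and $q\ge2$. On axi-symmetric functions $\cH$ inverts $2+r\partial_r$, so
\begin{equation}\label{recover}
\phi_1=\cH v^z,\quad\frac{v^r}r=-\cH\partial_zv^z,\quad u_1=\sqrt\epsilon\,\cH(\nabla\times\bv)^z,\quad\omega_1=-\cH\Delta v^z .
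\end{equation}

\begin{lem}\label{local}
Let $\epsilon>0$, and let $\bv_0\in H^1$ be axi-symmetric and divergence-free. Then \eqref{vp} has a unique maximal strong solution, defined on an interval $[0,T^*)$. For each $m\ge1$ it lies in $C^\infty((0,T^*);H^m)$, and in $C([0,T^*);H^m)$ if $\bv_0\in H^m$. If $T^*<\infty$, then $\|\bv(t)\|_{H^1}\to\infty$ as $t\to T^*$.
\end{lem}

\begin{proof}
Let $S$ be the reflection $x_2\to-x_2$, and put $P\bw(x)=\frac12(\bw(x)-S\bw(Sx))$. For axi-symmetric $\bw$ we have $P\bw=w^\theta\be_\theta$. Thus \eqref{vp} reads $\bv_t-\Delta\bv+\nabla p=-B(\bv,\bv)$, where
\[
B(\bv,\bw)=\epsilon\,\bw\cdot\nabla\bv+(2\epsilon-2)(\cH\partial_zv^z)P\bw .
\]
This bilinear map preserves axial symmetry. Neither $\cH$ nor $P$ increases the seminorms $\|\nabla^k\cdot\|_{L^q}$ with $q\ge2$. Hence the H\"older and Gagliardo--Nirenberg inequalities give the same bounds as for the Navier--Stokes nonlinearity:
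\begin{equation}\label{bilinear}
\|B(\bv,\bw)\|\le C\min\big\{\|\nabla\bv\|\|\bw\|_{L^\infty},\ \|\nabla\bv\|_{L^4}\|\bw\|_{L^4}\big\},
\end{equation}
and, for $m\ge1$,
\[
\|B(\bv,\bw)\|_{H^{m-1}}\le C_m\big(\|\bv\|_{H^m}\|\bw\|_{L^\infty}+\|\bv\|_{L^\infty}\|\bw\|_{H^m}\big).
\]
By Agmon's inequality $\|\bw\|_{L^\infty}^2\le C\|\nabla\bw\|\|\nabla^2\bw\|$, the map $B$ sends pairs in $C([0,T];H^1)\cap L^2(0,T;H^2)$ to $L^2(0,T;L^2)$ with norm at most $CT^{1/4}$. The usual contraction argument gives a unique solution for a time depending only on $\epsilon$ and $\|\bv_0\|_{H^1}$. Since $\bv\in L^2(0,T;L^\infty)$, the second bound propagates $H^m$ regularity and gives $\bv(t)\in H^{m+1}$ for almost every $t$. Smoothness for $t>0$ follows by induction on $m$.
\end{proof}

To prove our theorems we may restart the solution at a positive time. So we assume from now on that $\bv\in C^\infty([0,T^*);H^m)$ for all $m$. By \eqref{recover}, the same holds for $u_1$, $\omega_1$ and $\phi_1$. Moreover,
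\begin{equation}\label{weights}
ru_1=u^\theta,\quad r\nabla u_1=\nabla u^\theta-u_1\be_r,\quad r\phi_{1,r}=v^z-2\phi_1,\quad r\phi_{1,z}=-v^r .
\end{equation}
These four quantities and their $z$-derivatives therefore lie in $L^2\cap L^\infty$. This justifies the weighted integrations by parts below.

Write $\tilde\bv=v^r\be_r+v^z\be_z$. Testing \eqref{vp} against $\tilde\bv$ and against $v^\theta\be_\theta$ gives
\begin{equation}\label{twoenergies}
\begin{split}
\frac12\frac d{dt}\|\tilde\bv\|^2+\|\nabla\tilde\bv\|^2&=-\epsilon\int\phi_{1,z}(v^\theta)^2dx,\\
\frac12\frac d{dt}\|v^\theta\|^2+\|\nabla(v^\theta\be_\theta)\|^2&=(2-\epsilon)\int\phi_{1,z}(v^\theta)^2dx .
\end{split}
\end{equation}
For $0<\epsilon<2$ a positive combination of the right sides vanishes, and we recover the energy estimate of \cite{HJL}:
\begin{equation}\label{energy}
\sup_{t<T^*}\|\bv(t)\|^2+\int_0^{T^*}\|\nabla\bv\|^2dt\le C_\epsilon\|\bv_0\|^2 .
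\end{equation}

We now describe the work closest to ours. For $\epsilon=1$, singularities satisfying $|\mathbf u|\le C/r$ were excluded in \cite{CSTY,KNSS}. Hou and Li \cite{HouLi} found, in a 1D reduction along the axis, that convection cancels stretching in the equation for $u_{1,z}$. Chen, Fang and Zhang \cite{CFZ} used the pair $(u_{1,z},\omega_1)$ in three dimensions to prove criteria involving only $u^\theta$. The logarithmic criteria of \cite{LZ,Wei,Pal,Zhou} rest on the same pair. As noted in \cite{HLW}, the cancellation for $u_{1,z}$ fails when $\epsilon\ne1$, and that paper estimates an $L^q$ norm of $u_1$ instead. Lemma \ref{key} is a fractional, weighted replacement for the Hou--Li cancellation.

The idea that a fractional order of regularity can be traded against the strength of convection appears in the work of Elgindi and Jeong \cite{EJ}, where it is used to produce singularities in 1D models. Hou and Wang \cite{HW} proved blowup for the viscous 1D reduction of \eqref{model} when $\epsilon$ is slightly below $1$. Their solutions are independent of $r$ and have infinite energy, so they do not decide whether Theorem \ref{main} fails for $\epsilon<1$.

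\section{Proof of the main result}\label{proof}

In the rest of the paper we write $u,\omega,\phi$ for $u_1,\omega_1,\phi_1$, and we put
\[
a=\frac2\epsilon,\qquad U(r,t)=\sup_z|u(r,z,t)|,\qquad[f](r)=\Big(\int_\R|f(r,z)|^2dz\Big)^{1/2}.
\]
Thus $\|f\|^2=\int_0^\infty[f]^2\,rdr$. The operator $\Lambda^\beta$ is the Fourier multiplier $|\xi|^\beta$ in the variable $z$.

We begin with two forms of Hardy's inequality.

\begin{lem}\label{hardy}
Let $f\in H^1(\R^3)$. For $0\le\sigma<1$,
\begin{equation}\label{hardy1}
\|r^{-\sigma}f\|\le\frac1{1-\sigma}\|f\|^{1-\sigma}\|\nabla f\|^\sigma .
\end{equation}
If $s>0$ and $r^{s/2}f\in L^2$, then
\begin{equation}\label{hardy2}
\|r^{s/2-1}f\|\le\frac2s\|r^{s/2}\nabla f\| .
\end{equation}
\end{lem}

\begin{proof}
By approximation we may take $f\in C_c^\infty$. For $s>0$ we have
\[
\int r^{s-2}f^2dx=-\frac2s\int r^{s-1}ff_r\,dx,
\]
which gives \eqref{hardy2}. For $\frac12\le\sigma<1$, the same identity with $s=2-2\sigma$ and H\"older's inequality give
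\[
(1-\sigma)\|r^{-\sigma}f\|^2\le\|r^{1-2\sigma}f\|\|f_r\|\le\|r^{-\sigma}f\|^{2-1/\sigma}\|f\|^{1/\sigma-1}\|f_r\| .
\]
This is \eqref{hardy1} with the smaller constant $(1-\sigma)^{-\sigma}$. For $\sigma<\frac12$, interpolation between the exponents $0$ and $\frac12$ gives the constant $2^\sigma\le(1-\sigma)^{-1}$.
\end{proof}

In the next lemma the first estimate is well known \cite{HLL,Wei}. The second is the trace estimate of Palasek \cite{Pal} and Zhou \cite{Zhou}, and it is used only in Section \ref{endproof}.

\begin{lem}\label{elliptic}
Let $f$ be axi-symmetric and lie in $H^m$ for all $m$. Then
\[
\|\nabla^2f\|^2+\|f_r/r\|^2\le\|\cL f\|^2,\qquad\sup_{r>0}\,[f_z](r)\le C\|\cL f\| .
\]
\end{lem}

\begin{proof}
Expand the square of $\cL f=\Delta f+2f_r/r$. The cross term is nonnegative, since
\[
\int\Delta f\,\frac{f_r}r\,dx=\|f_r/r\|^2+\frac12\int f_z(0,z)^2dz .
\]
As $\|\Delta f\|=\|\nabla^2f\|$, the first estimate follows. For the second, use Plancherel's theorem in $z$, and Fourier inversion and Cauchy--Schwarz in the horizontal frequency $k$. Because $\int_{\R^2}\xi^2(|k|^2+\xi^2)^{-2}dk=\pi$, this gives $[f_z](r)\le C\|\Delta f\|$.
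\end{proof}

We shall use the following consequences of integration by parts:
\begin{equation}\label{ibp}
\begin{split}
\int r^s\,\bb\cdot\nabla f\,dx&=\epsilon s\int r^s\phi_zf\,dx\qquad(s\ge0),\\
\int r^s\cL f\,dx&=\begin{cases}-s(2-s)\int r^{s-2}f\,dx,&s>0,\\-2\int f(0,z)\,dz,&s=0.\end{cases}
\end{split}
\end{equation}
With $f=|u|^q$, where $q\ge2$ and $0\le s\le q$, they give
\begin{multline}\label{Lq}
\frac d{dt}\int r^s|u|^qdx+\frac{4(q-1)}q\int r^s\big|\nabla|u|^{q/2}\big|^2dx+s(2-s)\int r^{s-2}|u|^qdx\\
\le(2q-\epsilon s)\int r^s\phi_z|u|^qdx .
\end{multline}
Here and below, a term with the factor $s$ is omitted when $s=0$. With $f=\omega^2$ and $s=0$ they give
\begin{equation}\label{omega}
\frac12\frac d{dt}\|\omega\|^2+\|\nabla\omega\|^2\le\int(u^2)_z\,\omega\,dx=-\int u^2\omega_z\,dx .
\end{equation}

It is enough to bound $\|\omega\|$. This is known for $\epsilon=1$ \cite{CFZ}. The proof below adapts the last step of \cite{HLW} so that it applies to every $\epsilon>0$.

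\begin{lem}\label{cont}
If $T^*<\infty$, then $\sup_{t<T^*}\|\omega(t)\|=\infty$.
\end{lem}

\begin{proof}
By Lemma \ref{elliptic}, $\|\phi_z\|_{L^6}\le C\|\omega\|$. So for $f\in H^1$ and $\eta>0$,
\begin{equation}\label{form}
\int|\phi_z|f^2dx\le C\|\omega\|\|f\|^{3/2}\|\nabla f\|^{1/2}\le\eta\|\nabla f\|^2+C_\eta\|\omega\|^{4/3}\|f\|^2 .
\end{equation}
Suppose that $T^*<\infty$ and that $\|\omega\|$ is bounded. By \eqref{twoenergies}, \eqref{form} and Gronwall's inequality, $\|\bv\|$ is bounded. Next, \eqref{model} gives
\begin{align*}
(\partial_t+\bb\cdot\nabla-\Delta+r^{-2})u^\theta&=(2-\epsilon)\phi_zu^\theta,\\
(\partial_t+\bb\cdot\nabla-\Delta+r^{-2})\omega^\theta&=-\epsilon\phi_z\omega^\theta+\partial_z\big((u^\theta)^2/r\big).
\end{align*}
Test the first equation against $(u^\theta)^3$ and use \eqref{form} with $f=(u^\theta)^2$. This bounds $u^\theta$ in $L^\infty(0,T^*;L^4)$ and $(u^\theta)^2/r$ in $L^2(0,T^*;L^2)$. Test the second against $\omega^\theta$, integrate its last term by parts, and use \eqref{form} with $f=\omega^\theta$. This bounds $\|\omega^\theta\|=\|\nabla\tilde\bv\|$. Hence $\|\bv\|_{L^4}$ is bounded.

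Finally, \eqref{bilinear} and $\|\nabla\bv\|_{L^4}\le C\|\nabla\bv\|^{1/4}\|\nabla^2\bv\|^{3/4}$ give
\[
\frac d{dt}\|\nabla\bv\|^2\le C\|\bv\|_{L^4}^8\|\nabla\bv\|^2 .
\]
So $\|\bv\|_{H^1}$ is bounded, contrary to Lemma \ref{local}.
\end{proof}

The next lemma is a version of the maximum principle for $\Gamma^\epsilon$ that needs no weighted assumption on the data.

\begin{lem}\label{maxp}
Let $1\le\epsilon<2$ and $T^*<\infty$. There is a finite $M$ such that
\begin{equation}\label{Ubound}
U(r,t)\le Mr^{-a}(1+r)^{a-1}\qquad\text{for }r>0,\ 0\le t<T^*.
\end{equation}
\end{lem}

\begin{proof}
We first show that $\int_0^{T^*}\|\bv\|_{L^\infty}dt<\infty$, by the argument of Foias, Guillop\'e and Temam \cite{FGT}. The function $Y=1+\|\nabla\bv\|^2$ is integrable on $(0,T^*)$ by \eqref{energy}. By \eqref{bilinear} and Agmon's inequality, $Y'+\|\nabla^2\bv\|^2\le CY^3$. Dividing by $Y^2$ shows that $Y^{-2}\|\nabla^2\bv\|^2$ is integrable too. The claim follows from
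\[
\|\bv\|_{L^\infty}\le CY^{3/4}\big(Y^{-2}\|\nabla^2\bv\|^2\big)^{1/4}\le C\big(Y+Y^{-2}\|\nabla^2\bv\|^2\big).
\]

Now let $\Psi=r^{-a}(1+r)^{a-1}$, $y=r/(1+r)$ and $\gamma=-r\Psi'/\Psi=a-(a-1)y$. Since $1<a\le2$, we have $\gamma\ge1$ and $2-\gamma\ge(a-1)y$. Therefore
\[
r^2\cL\Psi/\Psi=-\gamma(2-\gamma)+(a-1)y(1-y)\le0 .
\]
As $2\phi_z=-au^r/r$, the quotient $G=u/\Psi$ satisfies, for $r>0$,
\[
G_t+\bb\cdot\nabla G-\cL G-\frac{2\Psi'}\Psi G_r+\Big(\frac{(a-1)u^r}{1+r}-\frac{\cL\Psi}\Psi\Big)G=0 .
\]
The zeroth order coefficient is at least $-\epsilon\|\bv\|_{L^\infty}$. Also $|G|\le r|u|=|u^\theta|$. So $G$ tends to zero at the axis and at infinity, uniformly on $[0,T]$ for each $T<T^*$. The maximum principle gives \eqref{Ubound} with
\[
M=\|u^\theta(0)\|_{L^\infty}\exp\Big(\epsilon\int_0^{T^*}\|\bv\|_{L^\infty}dt\Big).\qedhere
\]
\end{proof}

We come to the main estimate.

\begin{lem}\label{key}
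Let $\frac12\le\beta<1$, and suppose that $s=4(1/\epsilon-\beta)$ lies in $[0,1]$. Put
\[
K=\Lambda^\beta u,\qquad F=\nabla\Lambda^\beta\phi,\qquad\kappa=|2-2\epsilon-\epsilon s|+20\epsilon\sqrt{1-\beta}.
\]
Then
\begin{multline}\label{keyK}
\frac12\frac d{dt}\|r^{s/2}K\|^2+\|r^{s/2}\nabla K\|^2+\frac s2\|r^{s/2-1}K\|^2\\
\le\int_0^\infty r^sU\,[F]\big(\epsilon r[\nabla K]+\kappa[K]\big)\,rdr .
\end{multline}
Moreover, for each $r>0$,
\begin{equation}\label{keyW}
\Big|\int_\R(u^2)_z\,\omega\,dz\Big|\le2U\,[K]\,[\omega]^\beta[\omega_z]^{1-\beta}.
\end{equation}
\end{lem}

\begin{proof}
For $h>0$ define
\begin{gather*}
\delta f=f(r,z+h)-f(r,z-h),\qquad\bar f=\tfrac12\big(f(r,z+h)+f(r,z-h)\big),\\
E_hf=\bar f-\frac1{2h}\int_{-h}^hf(r,z+y)\,dy .
\end{gather*}
These operators commute with $\partial_r$ and $\partial_z$, and
\begin{equation}\label{rules}
\delta(fg)=\bar f\,\delta g+\bar g\,\delta f,\qquad\partial_h\delta f=2\bar f_z,\qquad E_hf_z=\bar f_z-\frac{\delta f}{2h}.
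\end{equation}
Let $d\mu=c_\beta h^{-1-2\beta}dh$ on $(0,\infty)$, where $c_\beta^{-1}=\int_0^\infty4\sin^2(h)\,h^{-1-2\beta}dh$. By Plancherel's theorem,
\begin{equation}\label{gagliardo}
\int[\delta f]^2d\mu=[\Lambda^\beta f]^2 .
\end{equation}
Since $2\sin h\ge h$ on $[0,1]$, we have $c_\beta\le2(1-\beta)$. The symbol of $E_h$ is $m(h\xi)$, where $m(y)=\cos y-y^{-1}\sin y$. From $|m(y)|\le\min(y^2/3,2)$ and $\frac12\le\beta<1$ we get $\int_0^\infty m(y)^2y^{-1-2\beta}dy\le5$. Hence
\begin{equation}\label{trapezoid}
\int[E_hf]^2d\mu\le10(1-\beta)[\Lambda^\beta f]^2 .
\end{equation}

Because $\delta(u^2)=2\bar u\,\delta u$, \eqref{gagliardo} gives $[\Lambda^\beta(u^2)]\le2U[K]$. The left side of \eqref{keyW} is at most $[\Lambda^\beta(u^2)][\Lambda^{1-\beta}\omega]$, and $[\Lambda^{1-\beta}\omega]\le[\omega]^\beta[\omega_z]^{1-\beta}$. This proves \eqref{keyW}.

To prove \eqref{keyK}, set $w=\delta u$. By \eqref{ueq} and \eqref{rules},
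\[
w_t+\bar\bb\cdot\nabla w+\delta\bb\cdot\nabla\bar u=\cL w+2\bar\phi_zw+2\bar u\,\delta\phi_z .
\]
The fields $\bar\bb$ and $\delta\bb$ are obtained from $\bar\phi$ and $\delta\phi$ by \eqref{bs}, so they are divergence-free. Multiply by $r^sw$ and use \eqref{ibp}. Since $s(2-s)\ge s$ and $2-\epsilon s/2=2\epsilon\beta$, we obtain
\begin{multline}\label{fixedh}
\frac12\frac d{dt}\int r^sw^2dx+\int r^s|\nabla w|^2dx+\frac s2\int r^{s-2}w^2dx\\
\le2\epsilon\beta\int r^s\bar\phi_zw^2dx+2\int r^s\bar u\,\delta\phi_z\,w\,dx+\int\bar u\,\delta\bb\cdot\nabla(r^sw)\,dx .
\end{multline}
By \eqref{bs},
\[
\delta\bb\cdot\nabla(r^sw)=\epsilon r^{s+1}(\delta\phi_r\,w_z-\delta\phi_z\,w_r)-\epsilon sr^s\delta\phi_z\,w+2\epsilon r^s\delta\phi\,w_z .
\]
In the contribution of the last term we integrate by parts in $z$ and use $\bar u_z=\frac12\partial_hw$:
\[
2\epsilon\int r^s\bar u\,\delta\phi\,w_z\,dx=-2\epsilon\int r^s\bar u\,\delta\phi_z\,w\,dx-\frac\epsilon2\int r^s\delta\phi\,\partial_h(w^2)\,dx .
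\]
All these integrals are $O(\min(h^2,1))$, locally uniformly in time, so we may integrate them against $d\mu$. We then integrate by parts in $h$. There are no boundary terms, because $\int r^s|\delta\phi|w^2dx=O(\min(h^3,1))$ and $\beta<1$. This gives
\[
-\frac\epsilon2\iint r^s\delta\phi\,\partial_h(w^2)\,dxd\mu=\epsilon\iint r^s\Big(\bar\phi_z-(1+2\beta)\frac{\delta\phi}{2h}\Big)w^2\,dxd\mu .
\]
Adding the first term on the right of \eqref{fixedh} raises the coefficient of $\bar\phi_z$ in the bracket to $1+2\beta$. The bracket then equals $(1+2\beta)E_h\phi_z$, which is the cancellation we need. The $d\mu$-integral of the right side of \eqref{fixedh} is therefore
\begin{multline}\label{identity}
\iint r^s\Big\{\epsilon r\bar u\,(\delta\phi_r\,w_z-\delta\phi_z\,w_r)+(2-2\epsilon-\epsilon s)\,\bar u\,\delta\phi_z\,w\\
+\epsilon(1+2\beta)(E_h\phi_z)\,w^2\Big\}\,dxd\mu .
\end{multline}
Use $|\bar u|\le U$ in the first two terms and $w^2\le2U|w|$ in the third. For each fixed $r$, apply Cauchy--Schwarz in $(z,h)$, followed by \eqref{gagliardo} and \eqref{trapezoid}. Since $2(1+2\beta)\sqrt{10}\le20$, the expression \eqref{identity} is at most the right side of \eqref{keyK}. By \eqref{gagliardo}, the left side of \eqref{fixedh} integrates to the left side of \eqref{keyK}.
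\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $T^*<\infty$. By Lemmas \ref{local} and \ref{cont}, it suffices to bound $\|\omega\|$ on $[0,T^*)$. In this proof constants may depend on $\epsilon$, $T^*$, $M$ and the data.

\medskip
\noindent\emph{Case 1: $1<\epsilon<2$.}
We use Lemma \ref{key} with $\beta=1/\epsilon\in(\frac12,1)$ and $s=0$. Since $a=2\beta$, Lemma \ref{maxp} gives
\begin{equation}\label{U2}
U\le C(r^{-2\beta}+1),\qquad rU\le C(r^{1-2\beta}+1).
\end{equation}
Set
\[
X=\|\omega\|^2+\|K\|^2,\qquad D=\|\nabla\omega\|^2+\|\nabla K\|^2,\qquad\sigma=\frac{2\beta}{1+\beta}.
\]
Note that $0<2\beta-1<\beta<\sigma<1$. By \eqref{recover} and Lemma \ref{elliptic}, applied to $\phi$ and to $\Lambda^\beta\phi$,
\[
\|F\|\le\|\nabla\phi\|+\|\nabla\phi_z\|\le\|\nabla\bv\|+\|\omega\|,\qquad\|\nabla F\|\le\|\Lambda^\beta\omega\|\le\|\omega\|+\|\omega_z\| .
\]
Let $W=1+r^{-\sigma}$ and $Q=\|W\omega\|^2+\|WK\|^2+\|WF\|^2$. Since $\sigma<1$, \eqref{hardy1} and Young's inequality show that for every $\eta>0$,
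\begin{equation}\label{Q}
Q\le\eta D+C_\eta\big(X+\|\nabla\bv\|^2\big).
\end{equation}
By \eqref{U2} we have $rU\le CW$ and $U\le CW^{1+\beta}\le CW^2$. So \eqref{keyK} gives
\[
\frac12\frac d{dt}\|K\|^2+\|\nabla K\|^2\le C\|WF\|\big(\|\nabla K\|+\|WK\|\big)\le\frac14D+CQ .
\]
Likewise \eqref{omega}, \eqref{keyW} and H\"older's inequality give
\[
\frac12\frac d{dt}\|\omega\|^2+\|\nabla\omega\|^2\le C\|WK\|\,\|W\omega\|^\beta\|\omega_z\|^{1-\beta}\le\frac14D+CQ .
\]
Add these two inequalities and take $\eta$ small in \eqref{Q}. The result is
\[
X'\le C\big(X+\|\nabla\bv\|^2\big).
\]
By \eqref{energy} and Gronwall's inequality, $X$ is bounded on $[0,T^*)$.

\medskip
\noindent\emph{Case 2: $\epsilon\ge2$.}
Apply \eqref{hardy2} to $|u|^{q/2}$ in \eqref{Lq}. For $q\ge2$ and $0<s\le q$ this gives
\begin{equation}\label{Lq2}
\frac d{dt}\int r^s|u|^qdx+s\Big(2-\frac sq\Big)\int r^{s-2}|u|^qdx\le(2q-\epsilon s)\int r^s\phi_z|u|^qdx .
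\end{equation}
Since $a\le1$, we may take $s=aq$, and then the right side vanishes. Thus $\|\Gamma^\epsilon\|_{L^q}$ is nonincreasing for $2\le q<\infty$. It is initially finite, because $|\Gamma^\epsilon|\le|u|+|u^\theta|$. Also, by \eqref{omega},
\begin{equation}\label{omega4}
\frac d{dt}\|\omega\|^2\le\int u^4dx .
\end{equation}

If $\epsilon\ge4$, take $q=4$ and $s=4a\le2$. Then $1\le r^s+r^{s-2}$, so \eqref{Lq2} gives $\int_0^{T^*}\!\int u^4dxdt<\infty$. By \eqref{omega4}, $\|\omega\|$ is bounded.

If $2\le\epsilon<4$, take $q=4$ and $s=2$. The corresponding functional was used for $\epsilon=1$ in \cite{LZ}. Since $r^2u^4=|\Gamma^\epsilon|^\epsilon|u|^{4-\epsilon}$, Young's inequality with exponents $4/\epsilon=2a$ and $4/(4-\epsilon)$ gives
\[
\frac d{dt}\int r^2u^4dx+3\int u^4dx\le\int u^4dx+C\int|\phi_z|^{2a}|\Gamma^\epsilon|^4dx .
\]
As $2a\le2$, the last integral is at most
\[
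\|\phi_z\|_{L^6}^{2a}\,\|\Gamma^\epsilon\|_{L^{12/(3-a)}}^4\le C(1+\|\omega\|^2).
\]
Adding \eqref{omega4}, we find
\[
\frac d{dt}\Big(\|\omega\|^2+\int r^2u^4dx\Big)\le C(1+\|\omega\|^2).
\]
So $\|\omega\|$ is bounded in this case as well.
\end{proof}

\section{Proof of the endpoint criterion}\label{endproof}

Now $\epsilon=1$ and $\bv=\mathbf u$. As in \cite{Wei,Pal,Zhou}, we divide space into a thin core around the axis, an intermediate region and a far field. The new ingredient is the use of Lemma \ref{key} in place of the energy identity for $u_z$.

\begin{proof}[Proof of Theorem \ref{endpoint}]
Suppose that $T^*<\infty$, and let $M$ be as in Lemma \ref{maxp}. For a large parameter $N\ge\max(4,|\ln r_*|)$, set
\[
\alpha=\frac1N,\qquad R=e^{-N},\qquad A=e^{3N},\qquad\rho=A^{-5}=e^{-15N}.
\]
In this proof $C$ denotes absolute constants. The constants $C_0$ may depend on the data, $T^*$ and $M$, but not on $N$ or on the time $T$ below. By \eqref{logcond} and \eqref{Ubound},
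\begin{equation}\label{zones}
r^2U\le c_*\alpha\quad\text{for }r\le R,\qquad rU\le2M/R\quad\text{for }r\ge R .
\end{equation}
Take $N$ so large that $\|\omega(0)\|<A$. Let $T<T^*$ be any time such that
\begin{equation}\label{boot}
\|\omega(t)\|\le A\qquad\text{for }0\le t\le T .
\end{equation}
We show that, for large $N$, this bound holds with $A/2$ in place of $A$.

\medskip
\noindent\emph{Step 1: the core.}
By \eqref{recover} and \eqref{energy}, $\int_0^T\|u\|^2dt\le C_0$. By \eqref{Lq} with $q=2$, $s=0$, together with \eqref{form} and \eqref{boot}, we have $\frac d{dt}\|u\|^2\le CA^{4/3}\|u\|^2$. Integrating in time gives
\[
\sup_{t\le T}\|u\|^2\le C_0A^{4/3},\qquad\text{and hence}\qquad\int_0^T\|u\|^4dt\le C_0A^{4/3}.
\]
Let $f=u^2$. The same inequalities with $q=4$ give
\[
\frac d{dt}\|f\|^2+2\|\nabla f\|^2+\|f\|^2\le CA^{4/3}\|f\|^2\le\|\nabla f\|^2+CA^{10/3}\|u\|^4 .
\]
The last step uses Nash's inequality $\|f\|^2\le C\|f\|_{L^1}^{4/5}\|\nabla f\|^{6/5}$. Thus $\int_0^T\|f\|_{H^1}^2dt\le C_0A^5$. By \eqref{hardy1} with $\sigma=\frac12$,
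\begin{equation}\label{core}
\int_0^T\!\!\int_{r<\rho}u^4dxdt\le\rho\int_0^T\|r^{-1/2}f\|^2dt\le C_0\rho A^5=C_0 .
\end{equation}

\medskip
\noindent\emph{Step 2: the estimate for $K$.}
We use Lemma \ref{key} with $\beta=1-\alpha$ and $s=4\alpha$. Then $\kappa=4\alpha+20\sqrt\alpha\le22\sqrt\alpha$. With $Z=\|r^{2\alpha-1}K\|^2$, \eqref{keyK} gives
\[
\frac12\frac d{dt}\|r^{2\alpha}K\|^2+\|r^{2\alpha}\nabla K\|^2+2\alpha Z\le\|r^{1+2\alpha}UF\|\big(\|r^{2\alpha}\nabla K\|+22\sqrt{\alpha Z}\big).
\]
Hence
\[
\frac d{dt}\|r^{2\alpha}K\|^2+\alpha Z\le C\|r^{1+2\alpha}UF\|^2 .
\]
On $r\le R$ we use \eqref{zones} and both parts of Lemma \ref{elliptic}, applied to $\Lambda^\beta\phi$:
\begin{align*}
\int_{r\le R}r^{2+4\alpha}U^2|F|^2dx&\le c_*^2\alpha^2\Big(\|\Lambda^\beta\phi_r/r\|^2+\sup_r\,[\Lambda^\beta\phi_z]^2\int_0^1r^{4\alpha-1}dr\Big)\\
&\le Cc_*^2\alpha\|\omega\|_{H^1}^2 .
\end{align*}
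On $r\ge R$ we have $r^{2\alpha}\le r/R$. So this region contributes at most $4M^2R^{-4}\|rF\|^2$, and $\|rF\|\le C\|\bv\|_{H^1}$ by \eqref{recover} and \eqref{weights}. Multiplying by $N=1/\alpha$, we obtain
\begin{equation}\label{Kend}
\frac d{dt}\big(N\|r^{2\alpha}K\|^2\big)+Z\le Cc_*^2\|\omega\|_{H^1}^2+C_0Ne^{4N}\|\bv\|_{H^1}^2 .
\end{equation}

\medskip
\noindent\emph{Step 3: the estimate for $\omega$.}
For $\rho\le r\le R$ we have $r^{\alpha^2-4\alpha}\le\rho^{-4\alpha}=e^{60}$, and therefore
\[
r^{-2}\le e^{60}\,r^{2\alpha-1}\,(r^{\alpha-1})^{1-\alpha}.
\]
So \eqref{keyW}, \eqref{zones} and H\"older's inequality give
\[
\Big|\int_{\rho\le r\le R}(u^2)_z\,\omega\,dx\Big|\le Cc_*\alpha\,Z^{1/2}\|r^{\alpha-1}\omega\|^{1-\alpha}\|\omega_z\|^\alpha\le Cc_*Z^{1/2}\|\omega\|_{H^1}.
\]
The last step uses $\|r^{\alpha-1}\omega\|\le\alpha^{-1}\|\omega\|_{H^1}$, which follows from \eqref{hardy1}. In the regions $r<\rho$ and $r>R$ we integrate by parts in $z$ and use $2|u^2\omega_z|\le u^4+\omega_z^2$. By \eqref{zones} and \eqref{recover},
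\[
\int_{r>R}u^4dx\le4M^2R^{-4}\|u\|^2\le C_0e^{4N}\|\nabla\bv\|^2 .
\]
Thus \eqref{omega} yields
\begin{equation}\label{Wend}
\frac d{dt}\|\omega\|^2+\|\nabla\omega\|^2\le Cc_*\big(Z+\|\omega\|_{H^1}^2\big)+\int_{r<\rho}u^4dx+C_0e^{4N}\|\nabla\bv\|^2 .
\end{equation}

\medskip
\noindent\emph{Step 4: conclusion.}
Fix $c_*>0$ so that $C(c_*+c_*^2)\le1$, where $C$ is the larger of the absolute constants in \eqref{Kend} and \eqref{Wend}. Adding these inequalities, we see that $X=\|\omega\|^2+N\|r^{2\alpha}K\|^2$ satisfies
\[
X'\le X+\int_{r<\rho}u^4dx+C_0Ne^{4N}\|\bv\|_{H^1}^2 .
\]
Since $\|r^{2\alpha}K\|\le\|(1+r)u\|+\|(1+r)u_z\|$, we have $X(0)\le C_0N$. Gronwall's inequality, \eqref{core} and \eqref{energy} now give
\[
\sup_{t\le T}\|\omega(t)\|^2\le C_0Ne^{4N}.
\]
Choose $N$, independently of $T$, so large that the right side is at most $\frac14e^{6N}=(A/2)^2$. By continuity, \eqref{boot} then holds for every $T<T^*$. This contradicts Lemma \ref{cont}.
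\end{proof}

\begin{remark}
The constants in the proof of Theorem \ref{main} degenerate as $\epsilon\downarrow1$, because the exponent $\sigma=2/(1+\epsilon)$ behind \eqref{Q} tends to $1$. So the theorem gives no bound for \eqref{ns} by passage to the limit. Whether condition \eqref{logcond} can be removed remains open.
\end{remark}

\end{document}
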